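\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ki}{\mathcal{K}_\infty}

\title{Approximate abstractions of interconnected control systems:\\ a necessary and sufficient compositionality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dissipativity-based constructions of abstractions for networks require the abstract coupling to match the concrete one, either exactly or up to a residual that obeys a matrix inequality. We determine when such a requirement is needed. The supply rates and the two coupling matrices define an exponent $\theta$. A practical simulation function is guaranteed to exist if and only if the dissipation in the subsystems grows faster than the $\theta$-th power of their internal output errors. The possible values of $\theta$ are $2$ and the rational numbers in $[0,1]$. Consequently, superlinear dissipation removes every condition on the abstract coupling. When no growth information is available, we show that the sufficient condition of Smith, Arcak and Zamani is also necessary. We apply the results to aggregation, and we give a network with saturating actuators that has a practical simulation function although no weighted sum of its storage functions is one.
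\end{abstract}

\noindent\textit{Keywords:} Approximate Abstractions, Practical Simulation Functions, Converse Theorems, Aggregation

\section{Introduction}

Controllers for large networks are often designed on a simpler model, called an abstraction, and then transferred to the original system. A simulation function certifies this transfer by bounding the difference between the two outputs \cite{GP09}. Such a function is hard to find for a whole network, so one would like to assemble it from certificates for the subsystems.

Compositional constructions were obtained under small-gain conditions in \cite{RZ} and under dissipativity conditions by Zamani and Arcak \cite{ZA}. The latter result needs a matrix inequality on the supply rates and an equation that matches the abstract coupling to the concrete one. The equation reappears in the stochastic version \cite{LSZ}, and in aggregation it forces the partition of the agents to be equitable. Smith, Arcak and Zamani \cite{SAZ} introduced practical simulation functions and allowed a residual in the equation. Their main result, \cite[Theorem 4]{SAZ}, is to our knowledge the most general one in this framework. Later work treats infinite networks by small-gain methods \cite{SSNZ} and single nonlinear systems by invariance equations \cite{NGS}.

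The residual in \cite{SAZ} is still constrained by a matrix inequality, which in aggregation amounts to a null space condition. For a lossless coupling, this condition admits only the residual zero. It is natural to ask whether the constraint can be removed and, if it cannot, what the exact condition is.

We answer this question with one number $\theta$, the growth exponent of the value of a parametric semidefinite program. Suppose each storage function $V_i$ decays at a rate of order $\eta(V_i)$ and bounds the internal output error by a multiple of $\gamma(V_i)$, where $\gamma$ is concave. We prove that every such network has a practical simulation function if and only if $\gamma(s)^\theta/\eta(s)\to0$ as $s\to\infty$. The proof of sufficiency uses weights that depend on the value of the function being constructed. The proof of necessity excludes all practical simulation functions and all interfaces. We also prove that the condition of \cite{SAZ} is necessary when nothing is known about growth. Some growth information is therefore required for any weakening of that condition.

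Several of the ideas have precedents. The necessity of diagonal multipliers for robust $\mathcal L_2$ stability is due to Megretski and Treil \cite{MT} and Shamma \cite{Sh}; see \cite{KS,KK} for related converse theorems. We share with \cite{MT,Sh} the use of time sharing to make a set of supplies convex. Those results concern finite gain, whereas the exponents $\theta\in(0,1]$ arise only when the multiplier inequality is feasible but not strictly feasible. State-dependent weights are used in small-gain theory in \cite{Ito,IJDR}, and we treat cascades as in \cite{ST}. The fractional exponents are related to H\"older error bounds for degenerate matrix inequalities \cite{Sturm}.

Section \ref{sec:sys} recalls practical simulation functions. Section \ref{sec:comp} defines $\theta$ and states the main result. Section \ref{sec:agg} treats aggregation, Section \ref{sec:ex} gives an example, and Section \ref{sec:con} concludes. The proofs are collected in the Appendix.

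\section{Control Systems}\label{sec:sys}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $[x_1;\dots;x_N]$ for a stacked vector, $\mathcal N(A)$ for a null space, and $r_+$ for $\max\{r,0\}$. Inequalities between symmetric matrices refer to the semidefinite order. The class $\mathcal K$ consists of the continuous, strictly increasing functions on $\R_{\ge0}$ that vanish at zero, and $\Ki$ of the unbounded ones. For a finite set $S$, the simplex $\{\mu\in\R^S_{\ge0}:\sum_i\mu_i=1\}$ is denoted by $\mathcal P_S$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Control systems and their abstractions}

A control system $\Sigma$ consists of an equation $\dot x=f(x,u)$ on Euclidean spaces, with $f$ locally Lipschitz, and an output map $h$. An abstraction $\hat\Sigma$ is a second control system, written with hats, that has the same output space.

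\begin{definition}[\cite{SAZ}]
A $C^1$ function $V(x,\hat x)\ge0$ is a \emph{practical simulation function} from $\hat\Sigma$ to $\Sigma$ if there are a locally Lipschitz interface $u=v(x,\hat x,\hat u)$, functions $\nu,\eta\in\Ki$ and $\rho\in\mathcal K\cup\{0\}$, and a function $\Delta\ge0$ such that, for all $x,\hat x,\hat u$,
\begin{equation}\label{sim}
\nu(\|h(x)-\hat h(\hat x)\|)\le V,\qquad \dot V\le-\eta(V)+\rho(\|\hat u\|)+\Delta(\hat x).
\end{equation}
Here $\dot V$ is the derivative along both systems, with $u$ given by the interface.
\end{definition}

Such a function bounds the output error \cite[Theorem 1]{SAZ}. We only need the following direct consequence of \eqref{sim}. If the abstraction rests at $\hat x$ with $\hat u=0$, then every closed-loop solution defined on $[0,\infty)$ satisfies
\begin{equation}\label{ult}
\limsup_{t\to\infty}\|h(x(t))-\hat h(\hat x)\|\le\nu^{-1}\big(\eta^{-1}(\Delta(\hat x))\big).
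\end{equation}
The right-hand side does not depend on $x(0)$.

\section{Compositionality}\label{sec:comp}

\subsection{Interconnected control systems}

A subsystem $\Sigma_i$ has dynamics $\dot x_i=f_i(x_i,u_i,w_i)$ with internal input $w_i$, an external output $h_{1i}(x_i)$, and an internal output $h_{2i}(x_i)$. The maps $f_i$ and $h_{2i}$ are locally Lipschitz. Given an abstraction $\hat\Sigma_i$ of the same form and matrices $W_i$, $\hat W_i$, $H_i$ and $X_i=X_i^T$, define the errors and the supply rate
\[
\omega_i=W_iw_i-\hat W_i\hat w_i,\qquad e_i=h_{2i}(x_i)-H_i\hat h_{2i}(\hat x_i),\qquad
\sigma_i(\omega_i,e_i)=\begin{bmatrix}\omega_i\\e_i\end{bmatrix}^T\begin{bmatrix}X_i^{11}&X_i^{12}\\X_i^{21}&X_i^{22}\end{bmatrix}\begin{bmatrix}\omega_i\\e_i\end{bmatrix}.
\]

\begin{definition}[\cite{SAZ}]
A $C^1$ function $V_i(x_i,\hat x_i)\ge0$ is a \emph{practical storage function} if there are a locally Lipschitz interface $v_i(x_i,\hat x_i,\hat u_i)$, functions $\nu_i,\eta_i\in\Ki$ and $\rho_i\in\mathcal K\cup\{0\}$, and a function $\Delta_i\ge0$ such that, for all $x_i,\hat x_i,\hat u_i,w_i,\hat w_i$,
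\begin{equation}\label{stor}
\nu_i(\|h_{1i}(x_i)-\hat h_{1i}(\hat x_i)\|)\le V_i,\qquad
\dot V_i\le-\eta_i(V_i)+\rho_i(\|\hat u_i\|)+\Delta_i(\hat x_i)+\sigma_i(\omega_i,e_i).
\end{equation}
\end{definition}

The subsystems $\Sigma_1,\dots,\Sigma_N$ are coupled by $w=M[h_{21};\dots;h_{2N}]$. The abstractions are coupled by $\hat w=\hat My$, where $y=[\hat h_{21};\dots;\hat h_{2N}]$. Stacking the external inputs and outputs gives control systems $\Sigma$ and $\hat\Sigma$. A \emph{network} is such a pair together with storage functions $V_i$. Its \emph{data} are the matrices $M$, $\hat M$, $X_i$, $W_i$, $\hat W_i$ and $H_i$.

Let $W$, $\hat W$ and $H$ be the corresponding block-diagonal matrices, and put
\[
G=WM,\qquad Y=WMH-\hat W\hat M.
\]
In the network we have $\omega=Ge+Yy$. The supply of subsystem $i$ is therefore the quadratic form
\[
q_i(y,e)=\sigma_i\big((Ge+Yy)_i,\,e_i\big).
\]

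\begin{assumption}\label{ass}
Throughout the paper, $X_i^{11}\ge0$ for every $i$.
\end{assumption}

There is no loss of generality in this if $V_i$ attains its minimum. At a minimizer $\dot V_i=0$ for all inputs, so \eqref{stor} forces $X_i^{11}\ge0$ on the range of $[W_i\ \ \hat W_i]$, and only this range enters \eqref{stor}.

The known results read as follows in our notation.

\begin{theorem}[{\cite[Theorem 4.2]{ZA}, \cite[Theorem 4]{SAZ}}]\label{old}
Let $\mu_1,\dots,\mu_N>0$. The sum $\sum_i\mu_iV_i$ is a practical simulation function if $Y=0$ and
\begin{equation}\label{ZA}
\textstyle\sum_i\mu_iq_i(0,e)\le0\quad\text{for all }e.
\end{equation}
More generally, it is one if there is a matrix $Z\ge0$ such that
\begin{equation}\label{SAZ}
\textstyle\sum_i\mu_iq_i(y,e)\le y^TZy\quad\text{for all }y,e.
\end{equation}
\end{theorem}

One might hope that \eqref{ZA} suffices for every residual $Y$. This is false.

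\begin{example}\label{ex1}
Let $N=1$, $\dot x=\tanh u+w+2$ and $\dot{\hat x}=\hat w+2$, with all outputs equal to the states. Put $e=x-\hat x$ and $u=-e$. Then $V_1=e^2/2$ satisfies $\dot V_1=-e\tanh e+e(w-\hat w)$. For $M=0$ and $\hat M=-1$ we get $q_1=ey$, so \eqref{ZA} holds. The abstraction rests at $\hat x=2$, while $\dot x\ge1$ for every input. By \eqref{ult}, no practical simulation function exists.
\end{example}

\subsection{The critical exponent}

Draw an edge from $j$ to $i\ne j$ if $X_i^{11}G_{ij}\ne0$ or $X_i^{21}G_{ij}\ne0$. If there is no such edge, then $q_i$ does not depend on $e_j$. A \emph{component} is a strongly connected component of this graph. For a component $S$, let $z=(e_i)_{i\in S}$ collect its own errors and let $d=(y,(e_j)_{j\notin S})$ collect the remaining variables. For $i\in S$ we write $q_i(d,z)$ in place of $q_i(y,e)$. For each $\lambda\ge1$, consider the following semidefinite program.

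\medskip
\noindent\textbf{Optimization Problem 1:}
\begin{align*}
\text{minimize}\quad& t\quad\text{over } t\ge0,\ \mu\in\mathcal P_S,\\
\text{subject to}\quad&\textstyle\sum_{i\in S}\mu_iq_i(d,z)\le t\big(\|d\|^2+\lambda^{-2}\|z\|^2\big)\quad\text{for all }d,z.
\end{align*}
Its value $\varphi_S(\lambda)$ measures the supply that the best weights fail to cancel when the errors in $S$ have size $\lambda$.

\begin{lemma}\label{exp}
Either $\varphi_S$ is bounded, in which case we set $\theta_S=0$, or $\varphi_S(\lambda)\sim c\lambda^{\theta_S}$ as $\lambda\to\infty$ for a rational number $\theta_S>0$. Moreover:
\begin{itemize}
\item[(a)] $\theta_S=0$ if and only if $\sum_{i\in S}\mu_iq_i(d,z)\le C\|d\|^2$ holds identically for some positive weights and some $C$.
\item[(b)] $\theta_S\le1$ if there are positive weights with
\begin{equation}\label{ZAS}
\textstyle\sum_{i\in S}\mu_iq_i(0,z)\le0\quad\text{for all }z,
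\end{equation}
and $\theta_S=2$ otherwise. Condition \eqref{ZA} implies \eqref{ZAS} for every component.
\end{itemize}
\end{lemma}

We call $\theta=\max_S\theta_S$ the \emph{critical exponent} of the data. In Example \ref{ex1} we have $\varphi_S(\lambda)=\lambda/2$ and $\theta=1$. Lemma \ref{exp} lists all restrictions on its value.

\begin{proposition}\label{spec}
Every rational number in $[0,1]$ is the critical exponent of some data with a single component and the passive supply rates $\sigma_i=e_i^T\omega_i$.
\end{proposition}

\subsection{Compositionality result}

\begin{definition}
For $\eta,\gamma\in\Ki$, let $\mathcal C(\eta,\gamma)$ be the class of networks for which there are $\kappa,K>0$ such that, for every $i$,
\[
\eta_i(s)\ge\kappa\,\eta(s)\quad\text{for }s\ge1,\qquad \|e_i\|\le K\gamma(1+V_i)\quad\text{for all }x_i,\hat x_i.
\]
A network is \emph{coercive} if it belongs to one of these classes. Given data \emph{compose} on a class if every network in the class with these data has a practical simulation function from $\hat\Sigma$ to $\Sigma$.
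\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Consider any data satisfying Assumption \ref{ass}, with critical exponent $\theta$.
\begin{itemize}
\item[(i)] Let $\eta,\gamma\in\Ki$ with $\gamma$ concave. The data compose on $\mathcal C(\eta,\gamma)$ if and only if
\begin{equation}\label{crit}
\lim_{s\to\infty}\frac{\gamma(s)^{\theta}}{\eta(s)}=0.
\end{equation}
\item[(ii)] The data compose on the class of coercive networks if and only if $\theta=0$.
\item[(iii)] The data compose on the class of all networks if and only if \eqref{SAZ} holds for some positive weights and some $Z\ge0$.
\end{itemize}
In each positive case the stacked interface $[v_1;\dots;v_N]$ can be used, and $\Delta$ is locally bounded if the $\Delta_i$ are.
\end{theorem}

The sufficiency in (iii) is Theorem \ref{old}. For power laws, part (i) and Lemma \ref{exp} give the following statement, in which $p$ is the order of the dissipation as a function of $\|e_i\|$.

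\begin{corollary}\label{cor}
Let $\eta(s)=s^a$ and $\gamma(s)=s^{1/r}$ with $a>0$ and $r\ge1$, and put $p=ar$. The data compose on $\mathcal C(\eta,\gamma)$ if and only if $p>\theta$. For $p>2$ this always holds. For $1<p\le2$ it holds if and only if \eqref{ZAS} is feasible on every component, whatever the matrix $\hat M$.
\end{corollary}

Quadratic storage functions with exponential decay have $p=2$, and the saturating actuator in Example \ref{ex1} has $p=1$.

\begin{remark}
One case of the sufficiency is elementary and gives an explicit error term. Suppose that \eqref{ZA} holds and that $\eta_i(V_i)\ge c\|e_i\|^p$ with $p>1$. Then $\sum_i\mu_iq_i\le C(\|Yy\|^2+\|Yy\|\,\|e\|)$. By Young's inequality, half of the decay absorbs the dependence on $e$. Thus $\sum_i\mu_iV_i$ is a practical simulation function with
\[
\Delta=\textstyle\sum_i\mu_i\Delta_i+C\big(\|Yy\|^2+\|Yy\|^{p/(p-1)}\big).
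\]
For $\theta<p\le1$, constant weights can fail; see Section \ref{sec:ex}.
\end{remark}

\begin{remark}\label{complete}
As in \cite{SAZ}, we do not require forward completeness. Theorem \ref{main} remains true if only forward complete subsystems and abstractions are admitted and the interface is required to be the stacked one.
\end{remark}

\section{Aggregation}\label{sec:agg}

Consider $L$ agents coupled through $\tilde M\otimes I$. Divide them into $N$ nonempty groups, with partition matrix $P\in\{0,1\}^{L\times N}$. Following \cite[Section 5]{SAZ}, replace each group by one nominal agent and couple the nominal agents through $\bar M\otimes I$. Then
\[
W=I,\qquad \hat W=H=P\otimes I,\qquad Y=\bar Y\otimes I,\qquad \bar Y=\tilde MP-P\bar M.
\]
The partition is equitable if $\bar Y=0$ for some $\bar M$.

Suppose agent $\ell$ has a practical storage function $\tilde V^\ell$ relative to the nominal agent of its group, with supply rate $(e^\ell)^T\omega^\ell$. The storage function of a group is the sum over its members. The agents of \cite[Proposition 2]{SAZ} have linear output maps, positive definite quadratic storage functions and linear decay rates. Splitting the decay term gives $\kappa,\varepsilon>0$ such that
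\begin{equation}\label{agent}
\dot{\tilde V}^\ell\le-\kappa\tilde V^\ell-\varepsilon\|e^\ell\|^2+\tilde\rho^\ell+\tilde\Delta^\ell+(e^\ell)^T\omega^\ell.
\end{equation}
For these agents, \cite[Theorem 5]{SAZ} assumes $\tilde M+\tilde M^T\le0$ and $\mathcal N(\tilde M+\tilde M^T)\subseteq\mathcal N(\bar Y^T)$. Corollary \ref{cor} shows that the second assumption is unnecessary. Part (a) below makes the resulting bound explicit.

\begin{theorem}\label{agg}
Suppose $\tilde M+\tilde M^T\le0$.
\begin{itemize}
\item[(a)] Let \eqref{agent} hold and put $\Lambda=\varepsilon I-\frac12(\tilde M+\tilde M^T)$. For every partition and every $\bar M$, the sum $\sum_\ell\tilde V^\ell$ is a practical simulation function with
\[
\Delta=y^T(Z\otimes I)y+\textstyle\sum_\ell\tilde\Delta^\ell,\qquad Z=\frac14\bar Y^T\Lambda^{-1}\bar Y.
\]
The generalized least squares choice $\bar M^*=(P^T\Lambda^{-1}P)^{-1}P^T\Lambda^{-1}\tilde MP$ minimizes this $Z$ in the semidefinite order.
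\item[(b)] If $\tilde M=-\tilde M^T$ and $\bar Y\ne0$, then the data with passive supply rates have $\theta=1$.
\end{itemize}
\end{theorem}

By (b), the data of a lossless coupling with a nonequitable partition compose on $\mathcal C(\eta,\gamma)$, for concave $\gamma$, exactly when $\gamma=o(\eta)$.

Part (a) can also reduce the error term when the null space condition holds. If $\tilde M$ is symmetric, comparison with $\bar M=0$ shows that the optimal $Z$ is at most $-\frac14P^T\tilde MP$, however small $\varepsilon$ is. For the ring of 30 rooms in \cite[Section 6]{SAZ}, this bound has trace $1.5$. The matrix obtained there from the Frobenius-optimal $\bar M$ has trace $5.88$.

\section{Example}\label{sec:ex}

Consider four scalar agents $\dot x^\ell=\tanh u^\ell+w^\ell$ with abstractions $\dot{\hat x}^\ell=\frac12\tanh\hat u^\ell+\hat w^\ell$. All outputs equal the states. The first two agents form subsystem 1 and the other two form subsystem 2. Let
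\[
M=\begin{bmatrix}0&0&1&0\\0&-1&0&0\\-1&0&-1&0\\0&2&0&-1\end{bmatrix},
\]
and obtain $\hat M$ by setting the second row to zero. Write $e=x-\hat x=[a_1;b_1;a_2;b_2]$, and let $d$ be the negative of the second entry of $\hat x$. With $u=-e$, the functions $V_i=\frac12\|e_i\|^2$ satisfy $\dot V_i\le-\frac12\|e_i\|+2+q_i$, where
\[
q_1=a_1a_2-b_1^2+b_1d,\qquad q_2=-a_1a_2-a_2^2+2b_1b_2-b_2^2.
\]
The weights $(1+\epsilon,1)$ give
\begin{equation}\label{exsum}
(1+\epsilon)q_1+q_2=\epsilon a_1a_2-a_2^2-(b_1-b_2)^2-\epsilon b_1^2+(1+\epsilon)b_1d.
\end{equation}

If $\epsilon\ne0$, this expression grows quadratically along $a_2=\epsilon a_1/2$. If $\epsilon=0$, it equals $b_1d$ along $b_1=b_2$, $a_1=a_2=0$, which the bounded actuators cannot offset when $d$ is large. Hence no sum with constant weights is a practical simulation function, for any interface, and \eqref{SAZ} is infeasible.

For $0<\epsilon\le1$, however, \eqref{exsum} is at most $\epsilon^2a_1^2/4+d^2/\epsilon$. Taking $\epsilon=\lambda^{-2/3}$ gives $\theta\le2/3$. Since $p=1$, Corollary \ref{cor} applies. Explicitly, let $V\ge1$ be the unique solution of
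\[
V=1+(1+V^{-1/3})V_1+V_2.
\]
With $\epsilon=V^{-1/3}$, differentiation gives $(1+\frac13V^{-4/3}V_1)\dot V=(1+\epsilon)\dot V_1+\dot V_2$. The factor on the left lies in $[1,4/3]$. Using $a_1^2\le2V$ and $V-1\le\|e\|^2$, we obtain
\[
\dot V\le-\tfrac38\sqrt{V-1}+6+\big(\tfrac12+d^2\big)V^{1/3}.
\]
Young's inequality turns this into \eqref{sim} with $\Delta=C(1+d^6)$.

\section{Conclusion}\label{sec:con}

We characterized when practical storage functions guarantee a practical simulation function for a network. The matrix inequality of \cite{SAZ} is exact if nothing is known about growth. With a common growth profile, the exact condition is \eqref{crit}, and superlinear dissipation leaves the abstract coupling free. Our necessity statements concern classes of networks, so a particular network may have a practical simulation function even when its data do not compose. We have not determined the exact condition when each subsystem is assigned its own growth profile.

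\appendix
\section{Appendix}

\subsection{Preliminaries}

We use the following standard facts \cite{vdDM}. Minima and maxima over semialgebraic families are semialgebraic, and minimizers can be selected semialgebraically. For large $\lambda$, a semialgebraic function of $\lambda$ is $C^1$, and it is either zero or asymptotic to a nonzero multiple of a rational power of $\lambda$. Applying this to $f'$ shows that $\lambda f'(\lambda)\to0$ for every bounded semialgebraic $f$.

Assumption \ref{ass} says that $\sigma_i$ is convex in its first argument. Its gradient in that argument is
\[
g_i(\omega_i,e_i)=2X_i^{11}\omega_i+2X_i^{12}e_i.
\]
We record two consequences. First, $q_i\ge0$ whenever $e_i=0$. Therefore \eqref{ZA} implies
\begin{equation}\label{restrict}
\textstyle\sum_{i\in J}\mu_iq_i(0,e)\le0\quad\text{for every index set $J$ and every $e$ supported on }J.
\end{equation}
Second, let $\mu^k>0$ be scalars and put $1/\mu=\sum_k1/\mu^k$. Then
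\begin{equation}\label{split}
\mu\,\sigma_i\Big(\sum_k\omega^k,\,e_i\Big)\le\sum_k\mu^k\sigma_i\Big(\omega^k,\,\frac{\mu}{\mu^k}e_i\Big).
\end{equation}
Indeed, the numbers $a_k=\mu/\mu^k$ sum to one, and the right-hand side equals $\mu\sum_ka_k\sigma_i(\omega^k/a_k,e_i)$. So \eqref{split} is Jensen's inequality.

\begin{lemma}\label{pos}
Let $S$ be a component. Every $\mu\in\mathcal P_S$ that satisfies \eqref{ZAS} has positive entries. If $d$ is fixed and $\mu(\lambda)\in\mathcal P_S$ satisfies $\max_{\|z\|\le\lambda}\sum_i\mu_i(\lambda)q_i(d,z)=o(\lambda^2)$, then the entries of $\mu(\lambda)$ are bounded away from zero for large $\lambda$.
\end{lemma}

\begin{proof}
Let $Q\le0$ be the symmetric matrix of the form in \eqref{ZAS}, and suppose $\mu_j=0$. The block $Q_{jj}=\sum_k\mu_kG_{kj}^TX_k^{11}G_{kj}$ is also positive semidefinite, so it is zero. Hence $X_k^{11}G_{kj}=0$ whenever $\mu_k>0$, and the $j$-th block column of $Q$ vanishes. For $\mu_i>0$ this gives $0=Q_{ij}=\mu_iX_i^{21}G_{ij}$. Thus no edge leads from an index of weight zero to an index of positive weight, which contradicts strong connectivity.

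For the second claim, replace $z$ by $\lambda z$ and divide by $\lambda^2$. Every limit point of $\mu(\lambda)$ then satisfies \eqref{ZAS}, and the claim follows by compactness.
\end{proof}

\subsection{Proof of Lemma \ref{exp}}

The function $\varphi_S$ is nonnegative, nondecreasing, semialgebraic and at most $C\lambda^2$. This gives the first assertion.

The inequality in (a) clearly makes $\varphi_S$ bounded. Conversely, if $\varphi_S\le C$, then any limit point of the optimal weights satisfies that inequality. It has positive entries by Lemma \ref{pos}.

If \eqref{ZAS} holds, then
\[
\textstyle\sum_i\mu_iq_i(d,z)\le C(\|d\|^2+2\|d\|\,\|z\|)\le2C\lambda(\|d\|^2+\lambda^{-2}\|z\|^2),
\]
so $\theta_S\le1$. Otherwise, by Lemma \ref{pos}, no $\mu\in\mathcal P_S$ satisfies \eqref{ZAS}. Compactness and homogeneity then give
\begin{equation}\label{quad}
\min_{\mu\in\mathcal P_S}\max_{\|z\|\le\lambda}\textstyle\sum_i\mu_iq_i(0,z)=c\lambda^2,\qquad c>0,
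\end{equation}
so $\theta_S=2$. The last assertion is \eqref{restrict}. \qed

\subsection{Proof of Proposition \ref{spec}}

Take $W=\hat W=H=I$. By choosing $M$ and $\hat M$, we can make $q_i$ any quadratic form in which every monomial contains an entry of $e_i$. The forms $q_1=0$ and $q_1=ey$ give the exponents $0$ and $1$. Every rational number in $(0,1)$ can be written as $2j/(n+j)$ with $1\le j<n$.

Use subsystems $0,\dots,n-1$, with $e_0=(\alpha_1,\dots,\alpha_{n-1},\beta_1,\dots,\beta_{n-1},\zeta)$. For $1\le k<n$ define the symmetric matrix $A_k$ by
\[
z_k^TA_kz_k=\alpha_k\beta_k-\alpha_{k+1}^2-\beta_{k-1}^2-\mathbf 1_{\{k=j\}}\zeta^2.
\]
Here $\alpha_n=\beta_0=0$, and $z_k$ lists the entries of $e_0$ that occur on the right. Let $e_k$ have the dimension of $z_k$, and let $d_1$ be the first entry of $y$. Put
\[
q_k=e_k^T(A_kz_k+z_k-e_k),\qquad T=\zeta d_1-\alpha_1^2-\sum_{k\ge1}\|e_k-z_k\|^2,\qquad q_0=T-\sum_{k\ge1}q_k.
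\]
These forms are admissible. There is a single component because $A_k\ne\pm I$. With $\epsilon_k=\mu_k/\mu_0-1$, the weighted sum is $\mu_0(T+\sum_k\epsilon_kq_k)$.

\emph{Upper bound.} Since $\|A_k\|\le1$, completing the square in $e_k-z_k$ gives, for $\epsilon_k\ge0$,
\[
\epsilon_kq_k-\|e_k-z_k\|^2\le\epsilon_kz_k^TA_kz_k+\epsilon_k^2\|z_k\|^2.
\]
Take $\epsilon_k=r^k/4$ with $0<r\le1$, and use this formula also for $k=0$ and $k=n$. For $1\le k<n$ we have $2\epsilon_k\alpha_k\beta_k\le\epsilon_{k-1}\alpha_k^2+\epsilon_{k+1}\beta_k^2$ and $\epsilon_k^2\le\epsilon_{k+1}/4$. After these substitutions, every $\alpha_k^2$ and every $\beta_k^2$ with $k<n-1$ has a nonpositive coefficient. Therefore
\[
T+\sum_k\epsilon_kq_k\le\zeta d_1-\tfrac12\epsilon_j\zeta^2+\epsilon_n\beta_{n-1}^2\le2r^{-j}d_1^2+r^n\beta_{n-1}^2.
\]
The choice $r=\lambda^{-2/(n+j)}$ gives $\theta\le2j/(n+j)$.

\emph{Lower bound.} Now take optimal weights. By Lemma \ref{pos}, $t=\varphi_S(\lambda)/\mu_0\le C\varphi_S(\lambda)$ for large $\lambda$. Restrict the constraint to $e_k=z_k$, where $\|e\|^2\le3\|e_0\|^2$. Put $s=3t/\lambda^2$, $x_0=1+s$, $x_n=s$, and $x_k=|\epsilon_k|+s$ for $1\le k<n$.

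Testing on the pair $(\zeta,d_1)$ gives $1\le4tx_j$. Testing on $(\alpha_k,\beta_k)$ gives $|\epsilon_k|\le2\sqrt{x_{k-1}x_{k+1}}$, and hence $x_k\le3\sqrt{x_{k-1}x_{k+1}}$. So $\log x_k+k^2\log3$ is convex in $k$, and $x_j\le Cs^{j/n}$. It follows that $1\le Ct(t/\lambda^2)^{j/n}$, that is, $t\ge c\lambda^{2j/(n+j)}$. \qed

\subsection{Proof of Theorem \ref{main}: sufficiency}

Part (iii) is Theorem \ref{old}. For (i) and (ii) we use the stacked interface. We first construct, for each component $S$, a $C^1$ function $F_S\ge c\sum_{i\in S}V_i$ such that
\begin{equation}\label{comp}
\dot F_S\le-\alpha(F_S)+\beta(1+\|d\|)+C\textstyle\sum_{i\in S}(\rho_i+\Delta_i),\qquad\alpha,\beta\in\Ki.
\end{equation}
Here the blocks of $d$ that have no edge into $S$ are set to zero, which does not change the $q_i$ with $i\in S$. In case (ii), take $F_S=\sum_{i\in S}\mu_iV_i$ with the weights of Lemma \ref{exp}(a). Steps 1 and 2 treat case (i).

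\emph{Step 1: the weights.} If $\theta_S\le1$, let $\mu(\lambda)$ be a semialgebraic choice of optimal weights. If $\theta_S=2$, let $\mu(\lambda)$ be the uniform weights. In both cases, for large $\lambda$, the curve $\mu(\lambda)$ is $C^1$, its entries are at least some $\underline m>0$ by Lemma \ref{pos}, $\lambda\mu'(\lambda)\to0$, and
\begin{equation}\label{curve}
\textstyle\sum_i\mu_i(\lambda)q_i(d,z)\le C\lambda^{\theta}\big(\|d\|^2+\lambda^{-2}\|z\|^2\big).
\end{equation}
Let $\bar\gamma(s)=s^{-1}\int_0^s\gamma$. Concavity gives $\gamma/2\le\bar\gamma\le\gamma$, so $0\le s\bar\gamma'=\gamma-\bar\gamma\le\bar\gamma$. Thus $m(s)=\mu(\bar\gamma(s))$ satisfies $sm'(s)\to0$. Choose $s_0\ge1$ so that, for $s\ge s_0$, the properties above hold at $\lambda=\bar\gamma(s)$ and $s|m_i'(s)|\le m_i(s)/2$.

\emph{Step 2: the function.} Define $F$ implicitly by
\[
F=2s_0+\textstyle\sum_{i\in S}m_i(F)V_i.
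\]
The map $s\mapsto(2s_0+\sum_im_i(s)V_i)/s$ decreases strictly on $[s_0,\infty)$, from a value of at least $2$ to zero. So there is a unique solution $F>s_0$. At this solution $|\sum_im_i'(F)V_i|\le1/2$. By the implicit function theorem, $F$ is $C^1$ and
\[
\dot F=\vartheta\textstyle\sum_im_i(F)\dot V_i,\qquad\vartheta=\big(1-\sum_im_i'(F)V_i\big)^{-1}\in[\tfrac23,2].
\]
Put $F_S=F-2s_0$, so that $\underline m\sum_iV_i\le F_S\le\max_iV_i$. Since $1+V_i\le F/\underline m$, concavity gives $\|z\|\le C\bar\gamma(F)$. Apply \eqref{stor}, and \eqref{curve} with $\lambda=\bar\gamma(F)$, to obtain
\[
\dot F_S\le-c\,\eta(F_S)+C(1+\|d\|^2)\,\gamma(F_S+2s_0)^\theta+2\textstyle\sum_i(\rho_i+\Delta_i).
\]
By \eqref{crit} and concavity, $\gamma(s+2s_0)^\theta=o(\eta(s))$. Hence $\sup_{s\ge0}[r\gamma(s+2s_0)^\theta-\frac c2\eta(s)]$ is finite for every $r\ge0$ and is nondecreasing in $r$. This proves \eqref{comp}.

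\emph{Step 3: the cascade.} We change supply functions as in \cite{ST}. Order the components so that edges between them point forward, and call their functions $F_1,F_2,\dots$. Let $D$ denote any expression of the form $\rho(\|\hat u\|)+\Delta(\hat x)$. A class $\mathcal K$ function of $D$ is bounded by another such expression. The errors in $d$ belong to earlier components, so coercivity and \eqref{comp} give, with new $\alpha,\beta\in\Ki$,
\[
\dot F_k\le-\alpha(F_k)+\beta(F_1+\dots+F_{k-1})+D.
\]
Suppose that $A\ge F_1+\dots+F_{k-1}$ is $C^1$ and that, after decreasing $\alpha$ if necessary, $\dot A\le-\alpha(A)+D$. Choose a continuous nondecreasing $\psi\ge1$ with $\psi\alpha\ge4\beta$ on $[1,\infty)$, and put $\Psi(s)=\int_0^s\psi$. Distinguishing whether $\alpha(A)\ge2D$ gives
\[
\tfrac{d}{dt}\Psi(A)\le-\tfrac12\psi(A)\alpha(A)+\psi(\alpha^{-1}(2D))D.
\]
Hence $A'=\Psi(A)+F_k\ge F_1+\dots+F_k$ satisfies, with a new $D$,
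\[
\dot A'\le-\tfrac14\alpha(A)-\alpha(F_k)+D\le-\tfrac14\alpha\big(\Psi^{-1}(A'/2)\big)+D.
\]
Induction yields a function $V\ge c\sum_iV_i$ that satisfies the second inequality in \eqref{sim}. The first holds with $\nu(s)=c\min_i\nu_i(s/\sqrt N)$. Every step preserves local boundedness of $\Delta$. \qed

\subsection{Proof of Theorem \ref{main}: necessity}

We find periodic errors under which the subsystems receive enough supply, on average, to maintain a high storage level. We then build subsystems that produce these errors while the abstraction rests. This contradicts \eqref{ult}.

All random vectors below take finitely many values. The first lemma shows that one constant value of $d$ attains the exponent.

\begin{lemma}\label{oned}
Let $\theta_S>0$. There are a vector $d$ and $c>0$ such that, for every large $\lambda$, some random vector $z$ with $\|z\|\le\lambda$ satisfies $\E\,q_i(d,z)\ge c\lambda^{\theta_S}$ for all $i\in S$.
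\end{lemma}

\begin{proof}
Put $\psi_d(\lambda)=\min_{\mu\in\mathcal P_S}\max_{\|z\|\le\lambda}\sum_i\mu_iq_i(d,z)$. Apply the minimax theorem to $\mathcal P_S$ and the convex hull of the compact set $\{(q_i(d,z))_{i\in S}:\|z\|\le\lambda\}$. It shows that it suffices to find $d$ with $\psi_d(\lambda)\ge c\lambda^{\theta_S}$ for large $\lambda$. If $\theta_S=2$, then $d=0$ works by \eqref{quad}.

Let $\theta_S\le1$. Let $d^k$ run over the standard basis, and let $\mu^k$ attain $\psi_{d^k}(\lambda)$. Since $\psi_{d^k}\le2\varphi_S$, Lemma \ref{pos} bounds all $\mu_i^k$ away from zero for large $\lambda$. The same is then true of the weights defined by $1/\mu_i=\sum_k1/\mu_i^k$.

Take $d=\sum_kt_kd^k$ with $\|d\|\le1$, and take $\|z\|\le\lambda$. Put $z_i^k=(\mu_i/\mu_i^k)z_i$, so that $z=\sum_kz^k$ and $\|z^k\|\le\lambda$. By \eqref{split},
\[
\sum_i\mu_iq_i(d,z)\le\sum_k\sum_i\mu_i^kq_i(t_kd^k,z^k)\le\sum_k\psi_{d^k}(\lambda).
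\]
The second inequality holds because $q_i$ is convex in $d$, $|t_k|\le1$, and $q_i(-d,-z)=q_i(d,z)$. Normalizing $\mu$ and using homogeneity gives $\varphi_S\le C\sum_k\psi_{d^k}$. The functions $\psi_{d^k}$ are semialgebraic, so one of them is the largest for all large $\lambda$. The corresponding $d^k$ is the required vector.
\end{proof}

\begin{lemma}\label{share}
Let $\Phi_1,\dots,\Phi_m$ be $C^1$ functions and let $z$ be a random vector. There are a smooth periodic curve $z(t)$ in the convex hull of the values of $z$, and $C^2$ functions $r_i(t)$, such that $|r_i|\le1$ and $\dot r_i\le\Phi_i(z(t))-\E\,\Phi_i(z)+1$.
\end{lemma}

\begin{proof}
Let the curve stay at each value of $z$ for a time proportional to its probability, with short smooth transitions. We can thus make the mean of $\Phi_i(z(t))$ at least $\E\,\Phi_i(z)-1$. Let $r_i(t)$ be the integral from $0$ to $t$ of the deviation from this mean. Speeding up the curve makes $|r_i|\le1$.
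\end{proof}

The next lemma concerns one subsystem, and we omit its index.

\begin{lemma}\label{real}
Fix $X,W,\hat W,H$ with $X^{11}\ge0$, vectors $y$ and $\hat w^*$, a function $\eta\in\Ki$, and $B\ge0$. For each $n\ge1$, let $e_n(t)$, $\omega_n(t)$ and $b_n(t)\ge1$ be $C^2$ on $\R$, and let $\Gamma_n\ge1$ be a constant. Suppose that
\begin{equation}\label{budget}
\dot b_n+\eta(b_n+4\Gamma_n)+\big(\|g(\omega_n,e_n)\|-\Gamma_n\big)_+^{3/2}\le B+\sigma(\omega_n,e_n).
\end{equation}
Then there are a subsystem, an abstraction and a practical storage function $V$, with the given matrices and decay rate $\eta$, that have the following properties.
\begin{itemize}
\item[(a)] $\hat h_1\equiv0$, $\hat h_2\equiv y$, and $\hat f=0$ whenever $\hat w=\hat w^*$.
\item[(b)] $f$ does not depend on $u$. If $Ww(t)-\hat W\hat w^*=\omega_n(t)$, then the subsystem has a solution with $h_1=b_n(t)$ and $h_2=Hy+e_n(t)$.
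\item[(c)] If $\gamma\in\Ki$ is concave and $\|e_n\|\le K\gamma(b_n)$ for all $n$ and $t$, then $\|e\|\le2K\gamma(V)$ at every state.
\end{itemize}
\end{lemma}

\begin{proof}
Using a smooth partition of unity in a parameter $\ell\in\R$, form convex combinations $e^*(\tau,\ell)$, $\omega^*(\tau,\ell)$, $b(\tau,\ell)$ and $\Gamma(\ell)$ of the given objects that agree with the $n$-th ones at $\ell=n$. Write $\sigma^*=\sigma(\omega^*,e^*)$ and $g^*=g(\omega^*,e^*)$. Choose a smooth function $\tilde\eta$ that vanishes near zero and satisfies $\eta-1\le\tilde\eta\le\eta$.

The states are $x=(\tau,\ell,\xi)\in\R^3$ and $\hat x\in\R$. With $\chi=2\xi^2/(1+\xi^2)\in[0,2)$, put
\[
h_1=\chi b,\qquad h_2=Hy+\chi e^*,\qquad V=\chi E,\qquad E=b+\Gamma(2-\arctan\hat x).
\]
Then $1\le b\le E\le b+4\Gamma$ and $|h_1|\le V$. Let $\omega_0=Ww-\hat W\hat w^*$, $\delta=\hat W(\hat w-\hat w^*)$ and $J=\|\delta\|+\|\delta\|^3$, so that $\omega=\omega_0-\delta$. The dynamics are
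\[
\dot\tau=1,\qquad\dot\ell=0,\qquad\dot\xi=-\tfrac12\xi(1+\xi^2)R_+,\qquad\dot{\hat x}=(1+\hat x^2)J,
\]
where
\[
R=\partial_\tau b+\frac{\tilde\eta(\chi(b+4\Gamma))}{\chi}+(\|g^*\|-\Gamma)_+^{3/2}-B-\chi\sigma^*-g^{*T}(\omega_0-\chi\omega^*).
\]
The quotient is zero near $\chi=0$, so $R$ is a locally Lipschitz function of $(x,w)$.

We have $\dot\chi=-\chi R_+$, and therefore
\[
\dot V=\chi(\partial_\tau b-\Gamma J-ER_+)\le\chi(\partial_\tau b-\Gamma J-R).
\]
Young's inequality gives $g^{*T}\delta\le\Gamma J+(\|g^*\|-\Gamma)_+^{3/2}$. Substituting for $R$, we obtain
\begin{align*}
\dot V&\le-\eta(V)+1+2B+\sigma(\chi\omega^*,\chi e^*)+\chi g^{*T}(\omega-\chi\omega^*)\\
&\le-\eta(V)+1+2B+\sigma(\omega,\chi e^*),
\end{align*}
where the last step uses convexity in $\omega$. Since $e=\chi e^*$, this is \eqref{stor} with $\Delta=1+2B$.

Property (a) holds by construction. At $x=(t,n,1)$ with $\omega_0=\omega_n(t)$, inequality \eqref{budget} gives $R\le0$. So this curve is a solution, which proves (b). For (c), concavity gives $\|e^*\|\le K\gamma(b)$, and then $\chi\|e^*\|\le2K\gamma(\chi b/2)\le2K\gamma(V)$.
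\end{proof}

For a component $S$, let $U$ denote the set of indices outside $S$ from which a path leads to $S$. No edge enters $U$ from outside $U$, and no edge enters $U\cup S$ from outside $U\cup S$.

\medskip
\emph{Part (i).} Suppose \eqref{crit} fails. Then $\theta>0$, and there are $s_n\to\infty$ with $\eta(s_n)\le C\gamma(s_n)^\theta$. Choose $S$ with $\theta_S=\theta$, and take $d=(y,(e_j)_{j\notin S})$ from Lemma \ref{oned}. We may set $e_j=0$ for $j\notin U\cup S$. Put $\hat w^*=\hat My$ and $\lambda_n=\epsilon\gamma(s_n)$, where $\epsilon\in(0,1]$ is chosen below.

For large $n$, Lemmas \ref{oned} and \ref{share} give curves with $\|z_n(t)\|\le\lambda_n$ and functions with $|r_{i,n}|\le1$ such that
\[
\dot r_{i,n}\le q_i(d,z_n(t))-\kappa\eta(s_n)+1,\qquad i\in S.
\]
Here $\kappa>0$ does not depend on $n$. Let $e_n(t)$ consist of $z_n(t)$ and the constant blocks $e_j$, and put $\omega_n=Ge_n+Yy$. We define the subsystems from the corresponding blocks of these signals.
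\begin{itemize}
\item For $i\in S$, take $b_n=s_n/3+r_{i,n}$ and $\Gamma_n=s_n/8$. For large $n$ we have $s_n/4\le b_n$ and $b_n+4\Gamma_n\le s_n$. Since $\gamma(s)\le\gamma(1)s$ for $s\ge1$, a small $\epsilon$ ensures $\|g_i\|\le C(1+\lambda_n)\le\Gamma_n$. After discarding finitely many $n$, Lemma \ref{real} applies with decay rate $\kappa\eta$, $B=1$ and $K=4$.
\item For $i\in U$, the values of $e_i$, $g_i$ and $\sigma_i$ do not depend on $n$ or $t$, because no edge leads from $S$ to $U$. Lemma \ref{real} applies with decay rate $\eta$, $b_n=\Gamma_n=1$, and large $B$ and $K$.
\item For the remaining $i$, take zero dynamics, zero external outputs, $h_{2i}\equiv H_iy_i$, $\hat h_{2i}\equiv y_i$ and $V_i=0$. Then \eqref{stor} holds with decay rate $\eta$, since $\sigma_i(\omega_i,0)\ge0$.
\end{itemize}
This network has the given data and belongs to $\mathcal C(\eta,\gamma)$. Its abstraction rests at $\hat x=0$, because $\hat w=\hat w^*$. When the internal outputs equal $Hy+e_n(t)$, the coupling gives $Ww-\hat W\hat w^*=\omega_n(t)$. So the curves of Lemma \ref{real}(b) form a solution of $\Sigma$, for every interface. Its output error is at least $s_n/4$ at all times. For large $n$ this contradicts \eqref{ult}.

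\medskip
\emph{Part (ii).} If $\theta>0$, apply part (i) with $\gamma(s)=s$ and $\eta(s)=s^\theta$.

\medskip
\emph{Part (iii).} Suppose the data compose on all networks. By (ii), $\theta=0$.

We first show that \eqref{ZA} is feasible. The vectors $(\E\,q_i(0,e))_{i=1}^N$, with $e$ random, form a convex cone. If its closure misses the unit simplex, strict separation gives positive weights satisfying \eqref{ZA}. Otherwise the closure contains a nonzero vector $k\ge0$. For each $n$ there is then a random $e$ with $\E\,q_i(0,e)\ge nk_i-1$ for all $i$.

Replace $e$ by $e/\sqrt\epsilon$ with probability $\epsilon$, and by zero otherwise. This preserves $\E\,q_i$ and multiplies $\E\|g_i\|^{3/2}$ by $\epsilon^{1/4}$, where $g_i=g_i((Ge)_i,e_i)$. So we may assume $\E\|g_i\|^{3/2}\le1$. Apply Lemma \ref{share} to $\Phi_i=q_i(0,\cdot)-\|g_i\|^{3/2}$ to obtain $e_n(t)$ and $r_{i,n}(t)$. Then \eqref{budget} holds for every subsystem with
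\[
\omega_n=Ge_n,\qquad b_n=2+nk_i+r_{i,n},\qquad\Gamma_n=1,\qquad\eta(s)=s,\qquad B=10.
\]
Lemma \ref{real}, with $y=0$ and $\hat w^*=0$, gives a network with solutions whose output error stays above $n\max_ik_i$. This contradicts \eqref{ult}. Hence \eqref{ZA} is feasible.

We now derive \eqref{SAZ}. Let $Q(\mu)$ be the symmetric matrix of $\sum_i\mu_iq_i(0,\cdot)$. Among the positive solutions of \eqref{ZA}, choose $\mu^*$ so that $\mathcal N^*=\mathcal N(Q(\mu^*))$ has the least dimension. Considering $\mu^*+\mu$ shows that $Q(\mu)$ vanishes on $\mathcal N^*$ whenever $\mu\ge0$ and $Q(\mu)\le0$.

Fix a component $S$, with weights $\mu^S$ from Lemma \ref{exp}(a). For $t>0$ and $i\in S$, put $1/\mu_i(t)=1/\mu_i^*+t/\mu_i^S$. Split $e=e^1+e^2$, where $e_i^2=t\mu_i(t)e_i/\mu_i^S$ for $i\in S$ and $e_i^2=0$ otherwise. By \eqref{split},
\begin{equation}\label{last}
\sum_{i\in U}\mu_i^*q_i(0,e)+\sum_{i\in S}\mu_i(t)q_i(y,e)
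\le\sum_{i\in U\cup S}\mu_i^*q_i(0,e^1)+\frac1t\sum_{i\in S}\mu_i^Sq_i(y,e^2)\le\frac Ct\|y\|^2.
\end{equation}
The sum over $U\cup S$ is nonpositive by \eqref{restrict}, since it does not depend on the other blocks of $e^1$.

Setting $y=0$ in \eqref{last} shows that the weights on the left give a matrix $Q\le0$, which therefore vanishes on $\mathcal N^*$. For fixed $y$, the left-hand side is thus affine on $\mathcal N^*$ and bounded above. Its linear part must vanish:
\[
\textstyle\sum_{i\in S}\mu_i(t)\,g_i((Ge)_i,e_i)^T(Yy)_i=0,\qquad e\in\mathcal N^*.
\]
Let $t\to0$ and sum over all components. We find that the terms of $\sum_i\mu_i^*q_i(y,e)$ that are bilinear in $y$ and $e$ vanish for $e\in\mathcal N^*$. Since $Q(\mu^*)$ is negative definite on the orthogonal complement of $\mathcal N^*$, completing the square gives \eqref{SAZ}. \qed

\subsection{Proof of Remark \ref{complete}}

Sufficiency is unchanged. In Lemma \ref{real}, use instead $\dot{\hat x}=J+J^2$, add $\Gamma u^2$ to $R$, and take the interface $u=\hat x$. Since $(J+J^2)/(1+\hat x^2)\ge J-\hat x^2$, the estimate of $\dot V$ remains valid. Both systems are now forward complete for locally bounded inputs, because $|\xi|$ is nonincreasing and $\dot{\hat x}$ does not depend on $\hat x$. At $\hat x=0$ the stacked interface gives $u=0$, so the same solutions contradict \eqref{ult}. \qed

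\subsection{Proof of Theorem \ref{agg}}

(a) Sum \eqref{agent} over the agents. Since $\Lambda>0$, completing the square gives
\[
e^T\omega-\varepsilon\|e\|^2=-e^T(\Lambda\otimes I)e+e^T(\bar Y\otimes I)y\le y^T(Z\otimes I)y.
\]
This proves the first claim. The residual $\bar Y^*$ of $\bar M^*$ satisfies $P^T\Lambda^{-1}\bar Y^*=0$. Hence
\[
\bar Y^T\Lambda^{-1}\bar Y=\bar Y^{*T}\Lambda^{-1}\bar Y^*+(\bar M-\bar M^*)^TP^T\Lambda^{-1}P(\bar M-\bar M^*),
\]
which proves the second.

(b) Equal weights satisfy \eqref{ZA}, so $\theta\le1$. Choose a component $S$ whose rows $Y_S$ of $Y$ are not all zero. Let $D_\mu$ be the diagonal matrix of optimal weights, and put $t=\varphi_S(\lambda)$. With the errors outside $S$ set to zero, the constraint reads
\[
z^TD_\mu G_{SS}z+z^TD_\mu Y_Sy\le t\big(\|y\|^2+\lambda^{-2}\|z\|^2\big).
\]
The symmetric part of $D_\mu G_{SS}$ has trace zero and is at most $t\lambda^{-2}I$. Its norm is therefore at most $Ct\lambda^{-2}$. Taking $\|y\|=1$ and $\|z\|=\lambda$ gives $\lambda\|D_\mu Y_S\|\le Ct$. By Lemma \ref{pos} the weights are bounded away from zero, so $t\ge c\lambda$ for large $\lambda$. \qed

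\begin{thebibliography}{99}
\bibitem{vdDM} L. van den Dries and C. Miller. Geometric categories and o-minimal structures. \emph{Duke Mathematical Journal}, 84, 1996.
\bibitem{GP09} A. Girard and G. J. Pappas. Hierarchical control system design using approximate simulation. \emph{Automatica}, 45, 2009.
\bibitem{Ito} H. Ito. State-dependent scaling problems and stability of interconnected iISS and ISS systems. \emph{IEEE Transactions on Automatic Control}, 51, 2006.
\bibitem{IJDR} H. Ito, Z.-P. Jiang, S. Dashkovskiy, and B. S. R\"uffer. Robust stability of networks of iISS systems: Construction of sum-type Lyapunov functions. \emph{IEEE Transactions on Automatic Control}, 58, 2013.
\bibitem{KK} S. Z. Khong and C.-Y. Kao. Converse theorems for integral quadratic constraints. arXiv:1905.10600.
\bibitem{KS} S. Z. Khong and A. van der Schaft. On the converse of the passivity and small-gain theorems for input-output maps. \emph{Automatica}, 97, 2018.
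\bibitem{LSZ} A. Lavaei, S. Soudjani, and M. Zamani. Compositional construction of infinite abstractions for networks of stochastic control systems. \emph{Automatica}, 107, 2019.
\bibitem{MT} A. Megretski and S. Treil. Power distribution inequalities in optimization and robustness of uncertain systems. \emph{Journal of Mathematical Systems, Estimation, and Control}, 3, 1993.
\bibitem{NGS} Z. Niu, A. Girard, and G. Scarciotti. Approximate simulation-based hierarchical control of nonlinear systems. arXiv:2604.20509, 2026.
\bibitem{RZ} M. Rungger and M. Zamani. Compositional construction of approximate abstractions of interconnected control systems. \emph{IEEE Transactions on Control of Network Systems}, 5, 2018.
\bibitem{Sh} J. S. Shamma. Robust stability with time-varying structured uncertainty. \emph{IEEE Transactions on Automatic Control}, 39, 1994.
\bibitem{SSNZ} M. Sharifi, A. Swikir, N. Noroozi, and M. Zamani. Compositional construction of abstractions for infinite networks of discrete-time switched systems. arXiv:2101.08873.
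\bibitem{SAZ} S. W. Smith, M. Arcak, and M. Zamani. Approximate abstractions of control systems with an application to aggregation. \emph{Automatica}, 119, 2020. arXiv:1809.03621.
\bibitem{ST} E. D. Sontag and A. R. Teel. Changing supply functions in input/state stable systems. \emph{IEEE Transactions on Automatic Control}, 40, 1995.
\bibitem{Sturm} J. F. Sturm. Error bounds for linear matrix inequalities. \emph{SIAM Journal on Optimization}, 10, 2000.
\bibitem{ZA} M. Zamani and M. Arcak. Compositional abstraction for networks of control systems: A dissipativity approach. \emph{IEEE Transactions on Control of Network Systems}, 5, 2018.
\end{thebibliography}

\end{document}
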